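\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Strongly irreducible subshifts without periodic configurations]
{Strongly irreducible subshifts without periodic configurations over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an amenable group of rational homological dimension at least $2$.
We construct, over a single finite alphabet of integers, nonempty strongly irreducible subshifts $X_\alpha$, $0\le\alpha\le 1$, such that every configuration of $X_\alpha$ has mean $\alpha$.
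For irrational $\alpha$ there is no periodic configuration in $X_\alpha$.
We deduce that a finitely presented amenable group, or a finitely generated metabelian group, is virtually cyclic if and only if each of its nonempty strongly irreducible subshifts contains a periodic configuration.
Over $\Z^d$ we obtain strongly irreducible subshifts in which all stabilizers are cyclic.
We also give a strongly irreducible subshift of finite type without periodic configurations over a finitely presented, residually finite, metabelian group.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper studies the amenable groups over which strong irreducibility of a subshift forces the existence of periodic configurations. We begin by fixing the terminology.

Let $G$ be a group and $A$ a finite set. The group acts on the set $A^G$ of \emph{configurations} by $gx(h)=x(g^{-1}h)$. A \emph{subshift} is a $G$-invariant subset of $A^G$ which is closed in the product topology. A configuration is \emph{periodic} if its stabilizer has finite index in $G$. A subshift is \emph{of finite type} if it is obtained by forbidding the translates of finitely many finite patterns. It is \emph{sofic} if it is the image of a subshift of finite type under a cellular automaton, that is, a continuous equivariant map.

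Let $\Delta\subset G$ be finite. A subshift $X$ is \emph{$\Delta$-irreducible} if, for all $x_1,x_2\in X$ and all finite sets $\Omega_1,\Omega_2\subset G$ with $\Omega_1\Delta^{-1}\cap\Omega_2=\varnothing$, some $x\in X$ agrees with $x_1$ on $\Omega_1$ and with $x_2$ on $\Omega_2$. It is \emph{strongly irreducible} if this holds for some $\Delta$. When the alphabet is a vector space, a subshift is \emph{linear} if it is a vector subspace of $A^G$, and \emph{affine} if it is a coset of such a subspace.

Strong irreducibility is the hypothesis under which the Garden of Eden theorem was extended to subshifts of finite type over amenable groups, by Fiorenzi \cite{fiorenzi} for finite alphabets and by Ceccherini-Silberstein and Coornaert \cite{linear} for linear subshifts. It also implies that every subshift over an amenable group is \emph{surjunctive}, in the sense that its injective cellular automata are surjective \cite{myhill}. The classical route to surjunctivity is the density of periodic configurations, and it is natural to ask whether strong irreducibility already yields this density. The question is studied in \cite{density}, where it is shown that, over a residually finite group, periodic configurations are dense in a strongly irreducible subshift of finite type as soon as there is one of them. Salo \cite{salo} relates the question to the residual finiteness of automorphism groups of subshifts.

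The answer is affirmative over $\Z$, by work of Bertrand \cite{bertrand} (see also \cite{density}). It is also affirmative for subshifts of finite type over $\Z^2$, by work of Lightwood \cite{lightwood}. For general subshifts over $\Z^2$ the problem was settled only recently, by means of a multi-scale construction in the plane.

\begin{theorem}[Hochman \cite{hochman}]
\label{t:hochman}
There is a nonempty strongly irreducible subshift over $\Z^2$ without periodic configurations.
\end{theorem}

We show that this phenomenon has a homological cause, which is present in a very large class of amenable groups. The \emph{rational homological dimension} $\hd_\Q(G)$ is the supremum of the integers $k$ such that $H_k(G;V)\neq 0$ for some $\Q[G]$-module $V$. Our main result is the following.

\begin{theorem}
\label{t:main}
Let $G$ be an amenable group with $\hd_\Q(G)\ge 2$. Then there are finite sets $A\subset\Z$ and $\Delta\subset G$, and nonempty $\Delta$-irreducible subshifts $X_\alpha\subset A^G$, $\alpha\in[0,1]$, such that
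\begin{equation}
\label{e:mean}
\lim_j\frac{1}{|F_j|}\sum_{g\in F_j}x(g)=\alpha
\end{equation}
for every $x\in X_\alpha$ and every right F\o lner net $(F_j)$. The subshifts $X_\alpha$ are pairwise disjoint, and $X_\alpha$ contains no periodic configuration if $\alpha$ is irrational.
\end{theorem}

The theorem does not require $G$ to contain $\Z^2$, or even an element of infinite order. It applies for instance to the solvable Baumslag--Solitar groups $BS(1,n)$, $n\ge 2$, and to the Grigorchuk group. In several natural classes of groups it leads to a complete answer.

\begin{corollary}
\label{c:classification}
Let $G$ be a finitely presented amenable group, a finitely generated torsion-free solvable group, or a finitely generated metabelian group. Then the following conditions are equivalent:
\begin{enumerate}[\rm (a)]
\item $G$ is virtually cyclic;
\item periodic configurations are dense in every strongly irreducible subshift over $G$;
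\item every nonempty strongly irreducible subshift over $G$ contains a periodic configuration;
\item every nonempty strongly irreducible subshift over $G$ contains a nonempty sofic subshift;
\item for every finite set $A$, each family of pairwise disjoint nonempty strongly irreducible subshifts of $A^G$ is countable.
\end{enumerate}
\end{corollary}

Already for $G=\Z^2$, the failure of (d) and (e) is a stronger statement than Theorem \ref{t:hochman}. In higher dimensions the method excludes much more than finite orbits.

\begin{theorem}
\label{t:stabilizers}
For every $d\ge 2$, there is a nonempty strongly irreducible subshift over $\Z^d$ in which the stabilizer of every configuration is cyclic.
\end{theorem}

The lamplighter groups have rational homological dimension $1$. To treat them, we use a version of the construction over a finite field, which does not need amenability.

\begin{theorem}
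\label{t:affine}
Let $G$ be a finitely generated group and $p$ a prime. Suppose that $H_2(G;N)$ is infinite for some finitely presented $\F_p[G]$-module $N$. Then, for some $n$, there is a strongly irreducible linear subshift of $(\F_p^n)^G$ with uncountably many $G$-invariant cosets. These cosets are strongly irreducible affine subshifts, and all but countably many of them contain no periodic configuration.
\end{theorem}

Finally, we consider subshifts of finite type. Counterexamples are trivial to produce when the group is not residually finite: take $s\neq 1_G$ lying in all finite index subgroups and require $x(g)\neq x(gs)$ for all $g$, over a large alphabet. The problem is therefore of interest for residually finite groups, and there both behaviours occur.

\begin{theorem}
\label{t:finite-type}
\leavevmode
\begin{enumerate}[\rm (i)]
\item Over the finitely presented, residually finite, metabelian group
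\[
G=\langle a,b,t : ab=ba,\ tat^{-1}=a^2,\ tbt^{-1}=b^2\rangle ,
\]
there is a nonempty strongly irreducible affine subshift of finite type without periodic configurations.
\item Over a finitely generated virtually free group, periodic configurations are dense in every strongly irreducible subshift of finite type. In particular, all such subshifts are surjunctive.
\end{enumerate}
\end{theorem}

Our method is independent of Hochman's. For $G=\Z^2$, the subshift $X_\alpha$ records the integer part of a lattice magnetic field with flux $\alpha$ through each square. The vector potential is circle-valued and is not part of the configuration. Gauge transformations give strong irreducibility, and compactness of the circle keeps the alphabet finite however many times configurations are glued. Two ingredients are borrowed. The passage from circle-valued to integer-valued variables is familiar in lattice models and goes back to Villain \cite{villain}. The fact that the divergence of a bounded flow has mean zero on an amenable space is one half of a theorem of Block and Weinberger \cite{block-weinberger}.

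We do not settle the well-known question whether every nonempty strongly irreducible subshift of finite type over $\Z^d$, $d\ge 3$, has a periodic configuration. We also do not know whether Corollary \ref{c:classification} holds for all finitely generated amenable groups. By Theorem \ref{t:main}, a counterexample would have rational homological dimension $1$.

Section \ref{sec:preliminaries} gathers the background on F\o lner nets, change of group, and homology. In Section \ref{sec:cosets} we attach to a module presentation a family of invariant cosets with a gluing property. Theorem \ref{t:main} is proved in Section \ref{sec:proof-main}, and Theorem \ref{t:stabilizers} in Section \ref{sec:zd}. The latter section can be read on its own and contains in particular a short proof of Theorem \ref{t:hochman}. Section \ref{sec:classification} is devoted to Theorem \ref{t:affine} and Corollary \ref{c:classification}. The last two sections establish the two parts of Theorem \ref{t:finite-type}.

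\section{Preliminaries and background}
\label{sec:preliminaries}

\subsection{F\o lner nets}
A \emph{right F\o lner net} for $G$ is a net $(F_j)$ of nonempty finite subsets such that $|F_jg\setminus F_j|/|F_j|\to 0$ for every $g\in G$. Such a net exists if and only if $G$ is amenable.

\begin{lemma}
\label{l:rational}
Let $(F_j)$ be a right F\o lner net for $G$ and let $x\colon G\to\Z$ be periodic. Then $|F_j|^{-1}\sum_{g\in F_j}x(g)$ converges to a rational number.
\end{lemma}

\begin{proof}
The function $x$ factors through the finite set $H\backslash G$, where $H$ is its stabilizer. Push the uniform probability measure on $F_j$ forward to $H\backslash G$. Every cluster point of these measures is invariant under the transitive right action of $G$, and hence is uniform. So the averages converge to the mean of $x$ on $H\backslash G$.
\end{proof}

\subsection{Changing the group}
Let $H$ be a subgroup of $G$. Given a subshift $Y\subset A^H$, put
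\[
Y^{\uparrow}=\{x\in A^G : (g^{-1}x)\vert_H\in Y \text{ for all } g\in G\}.
\]

\begin{lemma}
\label{l:up}
The set $Y^\uparrow$ is a subshift over $G$. If $Y$ is nonempty, $\Delta$-irreducible, of finite type, or without periodic configurations, then $Y^\uparrow$ has the same property. If $Y_1\cap Y_2=\varnothing$, then $Y_1^\uparrow\cap Y_2^\uparrow=\varnothing$.
\end{lemma}

\begin{proof}
After choosing a representative for each left coset of $H$, we may identify $Y^\uparrow$ with a product of copies of $Y$, one for each coset. As $\Delta\subset H$, gluing can be carried out on each coset separately. The patterns forbidden in $Y$ also define $Y^\uparrow$. Finally, restriction to $H$ maps $Y^\uparrow$ into $Y$ and sends periodic configurations to periodic configurations.
\end{proof}

Suppose now that $H$ has finite index, and choose $T\subset G$ such that $G$ is the disjoint union of the cosets $Ht$, $t\in T$. The formula $\widetilde x(h)=(x(ht))_{t\in T}$ defines an $H$-equivariant homeomorphism from $A^G$ onto $(A^T)^H$.

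\begin{lemma}
\label{l:down}
Let $X\subset A^G$ be a subshift and let $\widetilde X\subset (A^T)^H$ be its image. If $X$ is strongly irreducible, or of finite type, then so is $\widetilde X$. A configuration $x$ is periodic if and only if $\widetilde x$ is periodic.
\end{lemma}

\begin{proof}
If $X$ is $\Delta$-irreducible, then $\widetilde X$ is $(H\cap T\Delta T^{-1})$-irreducible. The $G$-translates of a finite pattern form finitely many $H$-orbits, which gives the assertion about finite type. The last assertion holds because $H$ has finite index.
\end{proof}

\subsection{Homology}
(See \cite{brown}.) Modules are left modules. We write $Z_G$ for the module of coinvariants of a module $Z$, that is, its quotient by the subgroup generated by the elements $gz-z$.

Let $\Lambda$ be $\Z$ or $\F_p$, and let $N$ be a finitely presented $\Lambda[G]$-module. Choose an exact sequence
\begin{equation}
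\label{e:presentation}
0\longrightarrow Z\longrightarrow\Lambda[G]^n\overset{\psi}{\longrightarrow}\Lambda[G]^m\longrightarrow N\longrightarrow 0 .
\end{equation}
The module $Z$ need not be finitely generated. The coinvariants of $\Lambda[G]^n$ are identified with $\Lambda^n$ by summing the coefficients in each coordinate. Free modules have no homology in positive degrees. Hence the long exact sequences give $H_2(G;N)\cong H_1(G;\operatorname{Im}\psi)$ and
\begin{equation}
\label{e:H2}
H_2(G;N)\cong\operatorname{Ker}(Z_G\to\Lambda^n).
\end{equation}

\begin{lemma}
\label{l:module}
If $\hd_\Q(G)\ge 2$, then there is a finitely presented $\Z[G]$-module $N$ such that $H_2(G;N)$ has an element of infinite order.
\end{lemma}

\begin{proof}
By dimension shifting, there is a $\Q[G]$-module $V$ with $H_2(G;V)\neq 0$. This group is a $\Q$-vector space, so it has an element $\xi$ of infinite order. As a $\Z[G]$-module, $V$ is a filtered colimit of finitely presented modules, and homology commutes with filtered colimits. Thus $\xi$ is the image of a class in $H_2(G;N)$ with $N$ finitely presented. That class has infinite order too.
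\end{proof}

We shall use two classical theorems. Stammbach \cite{stammbach} proved that, for a solvable group $G$, the number $\hd_\Q(G)$ equals the Hirsch length of $G$, that is, the sum of the rational ranks of the factors of its derived series. Dunwoody \cite{dunwoody} proved that a finitely generated group is virtually free if the augmentation ideal of $\Q[G]$ is projective.

\begin{proposition}
\label{p:dimension-one}
Let $G$ be a finitely presented amenable group or a finitely generated torsion-free solvable group. If $\hd_\Q(G)\le 1$, then $G$ is virtually cyclic.
\end{proposition}

\begin{proof}
The hypothesis means that the augmentation ideal of $\Q[G]$ is flat. If $G$ is finitely presented, then this ideal is a finitely presented module, so it is projective. By Dunwoody's theorem, $G$ is virtually free. If it is also amenable, then it is virtually cyclic.

Suppose that $G$ is nontrivial, finitely generated, torsion-free and solvable. The last nontrivial term $B$ of its derived series has rank at least $1$. By Stammbach's theorem, $B$ has rank $1$ and $G/B$ is a torsion group. Being finitely generated and solvable, $G/B$ is finite. Therefore $B$ is finitely generated, and $B\cong\Z$.
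\end{proof}

\begin{example}
The group $BS(1,n)=\Z[1/n]\rtimes\Z$, $n\ge 2$, has Hirsch length $2$, so Theorem \ref{t:main} applies to it. An infinite finitely generated group has $\hd_\Q\ge 1$. By the K\"unneth formula, a group containing the direct product of two such groups has $\hd_\Q\ge 2$. This is the case for the Grigorchuk group, which is an amenable torsion group.
\end{example}

\section{Invariant cosets and the gluing lemma}
\label{sec:cosets}

In this section $G$ is an arbitrary group, and we fix an exact sequence \eqref{e:presentation}. Put $C=\R/\Z$ if $\Lambda=\Z$, and $C=\F_p$ if $\Lambda=\F_p$. In both cases, a $C$-valued homomorphism defined on a submodule of a $\Lambda$-module extends to the whole module.

We regard the elements of $\Lambda[G]^n$ as finitely supported maps $G\to\Lambda^n$. For $w\in\Lambda[G]^n$ and $u\in(C^n)^G$, set
\[
\langle w,u\rangle=\sum_{g\in G}\sum_{i=1}^n w_i(g)u_i(g).
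\]
This pairing identifies $(C^n)^G$ with $\Hom_\Lambda(\Lambda[G]^n,C)$, and it satisfies $\langle gw,gu\rangle=\langle w,u\rangle$. For $\chi\in\Hom_\Lambda(Z_G,C)$, viewed as an invariant homomorphism on $Z$, define
\[
Y_\chi=\{u\in(C^n)^G : \langle w,u\rangle=\chi(w)\text{ for all } w\in Z\}.
\]
The set $Y_\chi$ is nonempty by the extension property. It is closed, and it is $G$-invariant because $\chi$ is. Thus the sets $Y_\chi$ are pairwise disjoint invariant cosets of the subgroup $Y_0$.

Let $e_1,\dots,e_n$ be the standard basis of $\Lambda[G]^n$. Choose a finite set $M\subset G$ containing $1_G$ and the supports of $\psi(e_1),\dots,\psi(e_n)$.

\begin{lemma}
\label{l:gluing}
Let $u_1,u_2\in Y_\chi$, and let $\Omega_1,\Omega_2\subset G$ satisfy $\Omega_1M\cap\Omega_2M=\varnothing$. Then some $u\in Y_\chi$ agrees with $u_1$ on $\Omega_1$ and with $u_2$ on $\Omega_2$.
\end{lemma}

\begin{proof}
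Define $\psi^*\colon(C^m)^G\to(C^n)^G$ by $\langle w,\psi^*\varphi\rangle=\langle\psi(w),\varphi\rangle$. The image of $\psi^*$ is contained in $Y_0$. Moreover, the $i$-th coordinate of $(\psi^*\varphi)(g)$ is $\langle g\psi(e_i),\varphi\rangle$, so $(\psi^*\varphi)(g)$ depends only on $\varphi\vert_{gM}$.

The homomorphism $u_1-u_2$ vanishes on $Z=\operatorname{Ker}\psi$, and hence factors through $\operatorname{Im}\psi$. Extending it to $\Lambda[G]^m$, we obtain $\varphi\in(C^m)^G$ with $u_1-u_2=\psi^*\varphi$. Let $\varphi'$ be equal to $\varphi$ on $\Omega_1M$ and to $0$ elsewhere, and put $u=u_2+\psi^*\varphi'\in Y_\chi$. For $g\in\Omega_1$, we have $\varphi'=\varphi$ on $gM$, so $u(g)=u_1(g)$. For $g\in\Omega_2$, we have $\varphi'=0$ on $gM$, so $u(g)=u_2(g)$.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof-main}

Let $G$ be an amenable group with $\hd_\Q(G)\ge 2$. Take $N$ as in Lemma \ref{l:module}, and use the notation of Section \ref{sec:cosets} with $\Lambda=\Z$. By \eqref{e:H2}, there is an element $z\in Z$ whose class in $Z_G$ has infinite order and which satisfies
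\begin{equation}
\label{e:augmentation}
\sum_{g\in G}z_i(g)=0\qquad(1\le i\le n).
\end{equation}
Since $\R$ is divisible, there is a $G$-invariant homomorphism $\lambda\colon Z\to\R$ with $\lambda(z)=1$. Let $D\subset G$ be the support of $z$, and put
\[
\|z\|=\sum_{g,i}|z_i(g)|,\qquad A=\{k\in\Z : |k|\le 1+\|z\|\},\qquad\Delta=DM(DM)^{-1}.
\]

Fix $\alpha\in[0,1]$, and let $\chi\colon Z_G\to\R/\Z$ be the reduction of $-\alpha\lambda$ modulo $\Z$. We use the pairing $\langle w,a\rangle$ also for real-valued $a$. Consider
\[
P_\alpha=\{a\in([0,1]^n)^G : \langle w,a\rangle+\alpha\lambda(w)\in\Z\text{ for all } w\in Z\}.
\]
This is the set of all $a\in([0,1]^n)^G$ whose reduction modulo $\Z$ belongs to $Y_\chi$. It is therefore nonempty and $G$-invariant. It is compact for the product of the usual topologies on $[0,1]^n$. For $a\in P_\alpha$, define
\begin{equation}
\label{e:def-x}
x_a(g)=\alpha+\langle gz,a\rangle\qquad(g\in G).
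\end{equation}
As $\lambda(gz)=1$, the number $x_a(g)$ is an integer, and it lies in $A$. It depends only on $a\vert_{gD}$. We set
\[
X_\alpha=\{x_a : a\in P_\alpha\}\subset A^G .
\]

\begin{proposition}
\label{p:irreducible}
The set $X_\alpha$ is a nonempty $\Delta$-irreducible subshift.
\end{proposition}

\begin{proof}
The map $a\mapsto x_a$ is continuous and $G$-equivariant. Hence $X_\alpha$ is nonempty, compact and invariant.

Let $a_1,a_2\in P_\alpha$, and let $\Omega_1,\Omega_2\subset G$ be finite sets with $\Omega_1\Delta^{-1}\cap\Omega_2=\varnothing$. Then $\Omega_1DM\cap\Omega_2DM=\varnothing$. By Lemma \ref{l:gluing}, there is $u\in Y_\chi$ which is congruent modulo $\Z$ to $a_1$ on $\Omega_1D$ and to $a_2$ on $\Omega_2D$. These two sets are disjoint since $1_G\in M$. Define $a$ to be $a_1$ on $\Omega_1D$, to be $a_2$ on $\Omega_2D$, and to be the lift of $u$ with values in $[0,1)^n$ at all other points. Then $a$ reduces to $u$, so $a\in P_\alpha$. The configuration $x_a$ agrees with $x_{a_1}$ on $\Omega_1$ and with $x_{a_2}$ on $\Omega_2$.
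\end{proof}

\begin{proposition}
\label{p:discrepancy}
For every $x\in X_\alpha$ and every finite set $F\subset G$, one has
\[
\Bigl|\sum_{g\in F}x(g)-\alpha|F|\Bigr|\le\|z\|\max_{h\in D}|Fh\setminus F| .
\]
\end{proposition}

\begin{proof}
Write $x=x_a$, and let $a^1,\dots,a^n\colon G\to[0,1]$ be the coordinates of $a$. By \eqref{e:def-x} and \eqref{e:augmentation},
\begin{align*}
\sum_{g\in F}x(g)-\alpha|F|
&=\sum_{i=1}^n\sum_{h\in D}z_i(h)\sum_{g\in Fh}a^i(g)\\
&=\sum_{i=1}^n\sum_{h\in D}z_i(h)\Bigl(\sum_{g\in Fh}a^i(g)-\sum_{g\in F}a^i(g)\Bigr).
\end{align*}
Since $|Fh|=|F|$ and $0\le a^i\le 1$, the expression in parentheses has absolute value at most $|Fh\setminus F|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The sets $A$ and $\Delta$ do not depend on $\alpha$. By Proposition \ref{p:irreducible}, each $X_\alpha$ is a nonempty $\Delta$-irreducible subshift of $A^G$. Proposition \ref{p:discrepancy} gives \eqref{e:mean}. As $G$ has a right F\o lner net, a configuration belongs to at most one $X_\alpha$. If $X_\alpha$ contains a periodic configuration, then $\alpha$ is rational by Lemma \ref{l:rational}.
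\end{proof}

\begin{remark*}
By Lemma \ref{l:up}, every group having an amenable subgroup $H$ with $\hd_\Q(H)\ge 2$ carries uncountably many pairwise disjoint nonempty strongly irreducible subshifts, over one alphabet, without periodic configurations.
\end{remark*}

\section{Stabilizers over $\Z^d$}
\label{sec:zd}

Here we make the construction explicit for $G=\Z^d$, and use all the classes of $H_2(\Z^d;\Z)$ at once. Let $e_1,\dots,e_d$ now denote the standard basis of $\Z^d$. We work with the cellular chains and cochains of the standard cubical decomposition of $\R^d$. A $1$-cochain $a$ assigns a value $a_i(g)$ to the edge from $g$ to $g+e_i$. Its coboundary is given by
\[
(\delta a)_{ij}(g)=a_i(g)+a_j(g+e_i)-a_i(g+e_j)-a_j(g)\qquad(i<j).
\]

\begin{proof}[Proof of Theorem \ref{t:stabilizers}]
Choose numbers $\alpha_{ij}\in(0,1)$, $1\le i<j\le d$, which together with $1$ are linearly independent over $\Q$. View $\alpha=(\alpha_{ij})$ as a constant $2$-cochain. Let $P$ be the compact set of all $1$-cochains $a$ with values in $[0,1]$ such that $\alpha+\delta a$ is integer-valued, and put
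\[
X=\{\alpha+\delta a : a\in P\}.
\]
This is a subshift over the alphabet $\{-1,0,1,2\}^{d(d-1)/2}$. It is nonempty, since we may take for $a_j(g)$ the fractional part of $-\sum_{i<j}\alpha_{ij}g_i$.

Let us check that $X$ is $\{-1,0,1\}^d$-irreducible. Let $a,a'\in P$. Modulo $\Z$, the cochain $a-a'$ is closed, so it equals $\delta\varphi$ for some $\varphi\colon\Z^d\to\R/\Z$. Put $Q=\{0,1\}^d$, and suppose that $\Omega_1+Q$ and $\Omega_2+Q$ are disjoint. Let $\varphi'$ be equal to $\varphi$ on $\Omega_1+Q$ and to $0$ elsewhere. Modulo $\Z$, the cochain $a'+\delta\varphi'$ agrees with $a$ on the edges having both ends in $\Omega_1+Q$, and with $a'$ on the edges having both ends in $\Omega_2+Q$. Lift it to a cochain $a''$ with values in $[0,1]$, using the values of $a$ and $a'$ on these edges. Then $a''\in P$, and $\alpha+\delta a''$ agrees with $\alpha+\delta a$ on $\Omega_1$ and with $\alpha+\delta a'$ on $\Omega_2$.

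Now suppose that $x=\alpha+\delta a\in X$ is fixed by $u,v\in\Z^d$. Choose edge paths $p$ from $0$ to $u$ and $q$ from $0$ to $v$, regarded as $1$-chains. Denote translation by $g$ by $\tau_g$. The cycle
\[
\gamma=p+\tau_uq-\tau_vp-q
\]
is the boundary of an integral $2$-chain $\sigma$.

Fix $i<j$, and let $\eta$ be the $1$-cochain with $\eta_j(g)=g_i$ and $\eta_l=0$ for $l\neq j$. Then $\delta\eta$ equals $1$ on the squares of type $(i,j)$ and $0$ on all other squares. Hence the sum of the coefficients in $\sigma$ of the squares of type $(i,j)$ is $\langle\gamma,\eta\rangle=u_iv_j-u_jv_i$. It follows that
\[
\langle\sigma,\alpha\rangle=\sum_{i<j}\alpha_{ij}(u_iv_j-u_jv_i).
\]

For $k\ge 1$, put $\sigma_k=\sum_{0\le r,s<k}\tau_{ru+sv}\sigma$. Its boundary telescopes to a signed sum of $2k$ translates of $p$ and $2k$ translates of $q$. Since $x$ and $\alpha$ are fixed by $u$ and $v$, and $a$ is bounded,
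\[
k^2\langle\sigma,x-\alpha\rangle=\langle\sigma_k,\delta a\rangle=\langle\partial\sigma_k,a\rangle=O(k).
\]
Thus $\langle\sigma,\alpha\rangle=\langle\sigma,x\rangle$ is an integer. By the choice of the $\alpha_{ij}$, all the minors $u_iv_j-u_jv_i$ vanish, so $u$ and $v$ are linearly dependent. The stabilizer of $x$ therefore has rank at most $1$, and is cyclic.
\end{proof}

\begin{remark*}
The action on this subshift is not free. The configuration used above to show that $X$ is nonempty is fixed by $e_d$.
\end{remark*}

\section{Affine subshifts and the classification}
\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{t:affine}]
Apply Section \ref{sec:cosets} with $\Lambda=C=\F_p$. By Lemma \ref{l:gluing}, each $Y_\chi\subset(\F_p^n)^G$ is an $MM^{-1}$-irreducible subshift, and it is a coset of the linear subshift $Y_0$. By \eqref{e:H2}, the vector space $Z_G$ is infinite-dimensional. Its dual is therefore uncountable, and so is the family of pairwise disjoint subshifts $Y_\chi$.

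A finitely generated group has only countably many subgroups of finite index, and each of them fixes finitely many configurations. So only countably many cosets of $Y_0$ contain a periodic configuration.
\end{proof}

\begin{example}
\label{ex:lamplighter}
Let $G=L\rtimes\langle t\rangle$ be the lamplighter group $(\Z/p\Z)\wr\Z$, where $L=\F_p[t^{\pm1}]$. Since $t$ fixes no nonzero element of $L$, the homology sequence of this extension shows that $H_2(G;\Z)$ is the module of $t$-coinvariants of $H_2(L;\Z)=\bigwedge^2L$. The basis $t^i\wedge t^j$, $i<j$, is permuted by $t$ with one orbit for each value of $j-i$. So $H_2(G;\Z)$ is an infinite-dimensional $\F_p$-vector space, and $H_2(G;\F_p)$ is infinite by the universal coefficient theorem. The trivial module $\F_p$ is finitely presented because $G$ is finitely generated. Hence Theorem \ref{t:affine} applies to $G$.
\end{example}

\begin{lemma}
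\label{l:metabelian}
Let $G$ be a finitely generated metabelian group with $\hd_\Q(G)\le 1$. Then either $G$ is virtually cyclic, or it contains $(\Z/p\Z)\wr\Z$ for some prime $p$.
\end{lemma}

\begin{proof}
By Stammbach's theorem, $G$ has Hirsch length at most $1$. Let $B$ be its commutator subgroup. If $G/B$ is finite, then $B$ is a finitely generated abelian group of rank at most $1$, and $G$ is virtually cyclic.

Otherwise $G/B$ has rank $1$ and $B$ is a torsion group. Choose $t\in G$ of infinite order modulo $B$. The subgroup $B\rtimes\langle t\rangle$ has finite index, so it is finitely generated. Hence $B$ is a finitely generated $\Z[t^{\pm1}]$-module, and it has finite exponent. If $B$ is finite, then $G$ is virtually cyclic. If $B$ is infinite, then $\{b\in B : pb=0\}$ is infinite for some prime $p$. This is a finitely generated module over the principal ideal domain $\F_p[t^{\pm1}]$, all of whose proper quotients are finite. It therefore contains a free submodule of rank $1$. This submodule and $t$ generate a copy of $(\Z/p\Z)\wr\Z$.
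\end{proof}

\begin{proof}[Proof of Corollary \ref{c:classification}]
Suppose (a). If $G$ is finite, then (b) is trivial. Otherwise $G$ has a subgroup of finite index isomorphic to $\Z$. Periodic configurations are dense in every strongly irreducible subshift over $\Z$ \cite{bertrand,density}, so (b) follows from Lemma \ref{l:down}.

Clearly (b) implies (c). As $G$ is finitely generated, the orbit of a periodic configuration is a sofic subshift, so (c) implies (d). A sofic subshift is specified by a finite amount of data, so $A^G$ contains only countably many sofic subshifts. Thus (d) implies (e).

Finally, suppose that $G$ is not virtually cyclic. Note that $G$ is amenable in all three cases. If $\hd_\Q(G)\ge 2$, then (e) fails by Theorem \ref{t:main}. If $\hd_\Q(G)\le 1$, then Proposition \ref{p:dimension-one} and Lemma \ref{l:metabelian} show that $G$ contains a group $(\Z/p\Z)\wr\Z$. In this case (e) fails by Example \ref{ex:lamplighter}, Theorem \ref{t:affine} and Lemma \ref{l:up}.
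\end{proof}

\section{A subshift of finite type without periodic configurations}
\label{sec:sft}

Over $\F_2$, a magnetic field on $\Z^2$ with nonzero flux through each square excludes only the period lattices of odd index. The example below places $\Z^2$ in a group where no other period lattices are available.

\begin{proposition}
\label{p:odd}
Let $G$ be a group containing elements $a,b$ which form a basis of a free abelian subgroup $H$. Suppose that the image of $H$ in every finite quotient of $G$ has odd order. Then
\[
X=\{(u,v)\in(\F_2^2)^G : u(g)+u(ga)+v(g)+v(gb)=1\text{ for all } g\in G\}
\]
is a nonempty strongly irreducible affine subshift of finite type without periodic configurations.
\end{proposition}

\begin{proof}
Clearly $X$ is affine and of finite type. We have $X=Y^\uparrow$, where $Y$ is defined by the same equation over $H\cong\Z^2$. The subshift $Y$ contains the configuration given by $u(a^ib^j)=i \bmod 2$ and $v=0$.

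The difference of two elements of $Y$ is a closed $\F_2$-valued $1$-cochain on the square lattice. It is therefore of the form
\[
g\longmapsto\bigl(\varphi(g)+\varphi(gb),\ \varphi(g)+\varphi(ga)\bigr)
\]
for some $\varphi\colon H\to\F_2$. Conversely, adding such a map to an element of $Y$ gives an element of $Y$. Cutting off $\varphi$ as in the proof of Lemma \ref{l:gluing} shows that $Y$ is strongly irreducible. By Lemma \ref{l:up}, $X$ is nonempty and strongly irreducible.

Suppose that $(u,v)\in X$ is periodic. Then $u$ and $v$ factor through a finite quotient of $G$. Sum the defining equation over the image of $H$ in this quotient. On the left, each value of $u$ and of $v$ occurs twice, so the sum is $0$. On the right, the sum is $1$, since that image has odd order. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:finite-type}(i)]
The group $G$ is the ascending HNN extension $\Z[1/2]^2\rtimes\Z$, in which $t$ acts as multiplication by $2$ and $a,b$ form the standard basis of $\Z^2$. It is metabelian. It is residually finite, being a finitely generated subgroup of $\mathrm{GL}_3(\Q)$. In a finite quotient of $G$, the images of $a$ and $b$ are conjugate to their squares, so they have odd order. As they commute, they generate a subgroup of odd order. Proposition \ref{p:odd} now applies.
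\end{proof}

\section{Subshifts of finite type over virtually free groups}
\label{sec:free}

\begin{proof}[Proof of Theorem \ref{t:finite-type}(ii)]
Let $X$ be a nonempty strongly irreducible subshift of finite type over a finitely generated virtually free group. Such a group is residually finite. By the theorem of \cite{density} recalled in the introduction, it suffices to find one periodic configuration. Their density then follows, and it implies surjunctivity (see again \cite{density}). By Lemma \ref{l:down}, we may assume that the group is a free group $F$ with finite basis $S$.

Replace each configuration $x$ by the map $g\mapsto(g^{-1}x)\vert_B$, where $B$ is a ball centred at the identity which contains the supports of the forbidden patterns. This preserves strong irreducibility and periodicity. After this recoding, we may assume that
\[
X=\{x\in A^F : (x(g),x(gs))\in E_s\text{ for all } g\in F,\ s\in S\}
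\]
for certain sets $E_s\subset A\times A$, and that every symbol of $A$ occurs in $X$. Given a labelling of vertices by symbols, call an edge $(g,gs)$ \emph{satisfied} if its pair of labels belongs to $E_s$. Every symbol has a successor and a predecessor in each $E_s$. Hence any labelling of a subtree of the Cayley tree of $F$ which satisfies all edges of that subtree extends to a configuration of $X$.

Choose $r\ge 1$ such that any two configurations of $X$ can be glued along any two finite sets at distance greater than $r$. Choose a finite quotient of $F$ whose Cayley graph $\Gamma$ has girth greater than $2r+2$. A labelling of $\Gamma$ which satisfies all its edges lifts to a periodic configuration of $X$. We construct one by starting from an arbitrary labelling and \emph{activating} the edges of $\Gamma$ one at a time, keeping all active edges satisfied.

Let $e$ be the next edge to be activated. Let $T$ be the union of $e$ and of the non-backtracking paths of length $r$ which start at an endpoint of $e$ and avoid $e$. By the choice of the girth, $T$ is a tree. We identify it with a subtree of the Cayley tree of $F$. The \emph{depth} of a vertex of $T$ is its distance in $T$ to the nearer endpoint of $e$. Every edge of $\Gamma$ incident with a vertex of depth less than $r$ belongs to $T$.

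Let $T_1$ and $T_2$ be the connected components of the two endpoints of $e$ in the subgraph of $T$ formed by its vertices and its active edges. For $i=1,2$, the current labelling of $T_i$ extends to a configuration $x_i\in X$. Let $\Omega_i$ be the set of vertices of $T_i$ of depth $r$. Any vertex of $\Omega_1$ is at distance $2r+1$ from any vertex of $\Omega_2$. So there is $x\in X$ which agrees with $x_i$ on $\Omega_i$ for $i=1,2$.

Relabel $T_1\cup T_2$ according to $x$. Then $e$ and all edges of $T_1$ and $T_2$ are satisfied. Only vertices of $T_1\cup T_2$ of depth less than $r$ can have changed label, and every active edge at such a vertex belongs to $T_1$ or $T_2$. Thus all previously active edges remain satisfied. After finitely many steps, all edges of $\Gamma$ are active.
\end{proof}

\end{document}
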